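\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dg}{\dagger}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{center}
{\Large\bf Spectral gap and absence of equilibrium condensation\\
for interacting unconserved bosons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

{\bf Keywords}: Bose-Einstein condensation, unconserved particles, Bose-Hubbard
model, spectral gap, Hugenholtz-Pines relation, correlation inequalities,
Lee-Yang theorem, magnons

\begin{abstract}
The rule that unconserved bosons do not condense in equilibrium is given a
quantitative form and is proved for interacting particles. The system is the
repulsive Bose-Hubbard model on an arbitrary graph, in an arbitrary potential,
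with conservation violated by sources $h_j>0$. If $\eta_j$ is the mean field
at site $j$, the exact many-body spectrum has a gap of at least
$\Delta=\min_j h_j/\eta_j$, for any strength of the repulsion and any density.
The quantity $\Delta$ stays positive in the thermodynamic limit, and the bound
cannot be raised by any constant factor. For hard-core bosons, it sharpens the
best known gap estimate for the XY magnet. At all temperatures, field and
density correlations decay exponentially, and the occupation of every
quasiparticle mode is bounded independently of the volume. The occupation bound
survives the addition of pair creation, and in a uniform system it reduces to
the Bose function when the interaction vanishes. Examples show that
nonconservation alone, without conditions on its form, does not forbid
condensation.
\end{abstract}

\section{Introduction}

Whether bosons that can be created and destroyed are able to condense in
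thermal equilibrium has long been disputed, especially for magnons [1--4].
Yukalov [1] surveyed the common types of quasiparticles and concluded that
equilibrium condensation requires a conserved number. When a term linear in the
field produces a nonzero average, that average has to be subtracted, and the
remaining, self-consistently defined, quasiparticles do not condense. This
conclusion rests on the ideal gas, on effective harmonic Hamiltonians, and on
the vanishing average of the shifted field.

A vanishing average, however, does not exclude a macroscopic eigenvalue of the
density matrix, which is the criterion of Penrose and Onsager [5]. Can
interactions produce such an eigenvalue? Can they close the gap in the spectrum?
How strong must the violation of conservation be to prevent this?

Partial answers are known. For a uniform gas with a source, Lieb, Seiringer, and
Yngvason [6] and S\"ut\H{o} [7] showed that the zero-momentum mode of the shifted
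field has occupation $o(V)$, wherever the pressure is differentiable in the
source (see the survey [8]). This concerns one mode, gives no rate, and says
nothing about the spectrum. For ferromagnets, the Lee-Yang theorem [9,10] and
related methods give exponential clustering in a field [11--13]. In 2026,
Rayudu and Takahashi [14] proved a gap $h/4$ for the Lee-Yang Hamiltonians of
spins one-half in a field $h$, and Bravyi, Gosset, Liu, and Wong [15] obtained
$2h$; related results are in Refs.~[16,17]. These gap estimates do not carry over
to bosons with unbounded occupation. When such a boson is represented by $M$ spins,
the field on each spin is $h/\sqrt M$, and the estimates vanish as $M\to\infty$.
For the Bose-Hubbard model itself, clustering has been proved at high
temperature [18], Griffiths inequalities have been established by Miyao [19], and
the gap has been bounded from above in the presence of long-range order [20].

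Here the three questions are answered for the repulsive Bose-Hubbard model,
with no small parameter. All the answers are expressed through the ratio
$\Delta$ of the source to the mean field. The gap $\lambda$ and the largest
quasiparticle occupation $n_{\max}$ satisfy
$$
\lambda\ge\Delta\;,\qquad
n_{\max}\le\frac12\sqrt{\frac K\Delta}\,
\coth\frac{\sqrt{K\Delta}}{2T}-\frac12\;,
$$
where $K$ is a Hartree-Fock energy. Both $K$ and $1/\Delta$ are bounded
independently of the volume. The first inequality is derived in Sec.~4, the
exponential decay of correlations in Sec.~5, and the second inequality, with
pair creation allowed, in Secs.~6 and 7.

The gap bound is the central result. Its starting point is the positivity of a
doubled system, which is due to Miyao [19], following Ginibre [21]. The new step
is an inequality that bounds the density and the current by the phase quadrature
of the field. It converts the violated continuity equation into a lower bound on
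the whole excitation spectrum.

\section{Unconserved bosons in a lattice}

\subsection{Hamiltonian and quasiparticles}

Let $b_j$ be Bose operators on a finite set of $V$ sites, with
$n_j=b_j^\dg b_j$ and $\hat N=\sum_jn_j$. The Hamiltonian is
\begin{align}
H={}&\sum_j\Big[\varepsilon_jn_j+\frac{U_j}{2}\,n_j(n_j-1)\Big]
-\sum_{jk}t_{jk}b_j^\dg b_k\nonumber\\
&-\sum_jh_j(b_j^\dg+b_j)
-\frac12\sum_{jk}\kappa_{jk}(b_j^\dg b_k^\dg+b_jb_k)\;.\label{H}
\end{align}
The energies $\varepsilon_j$ are arbitrary real numbers, which may include a
chemical potential, a trap, or disorder. We assume
\be
U_j>0\;,\quad h_j>0\;,\quad t_{jk}=t_{kj}\ge0\;,\quad t_{jj}=0\;,\quad
\kappa_{jk}=\kappa_{kj}\ge0\;.\label{signs}
\ee
The second line of Eq.~(\ref{H}) creates and destroys particles singly and in
pairs. In Secs.~3--5 we set $\kappa_{jk}=0$. There we also take the graph of
nonzero $t_{jk}$ to be connected, since otherwise its components are
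independent. The system is called \emph{uniform} if its symmetry group acts
transitively on the sites. In that case site indices are omitted, and
$t_0=\sum_kt_{jk}$.

The repulsion grows as $\hat N^2$, while the other terms are bounded by a
multiple of $\hat N+1$. Hence $H$ is self-adjoint, vectors with finitely many
particles form a core, and $\hat N^pe^{-\tau H}$ is of trace class for all $p$
and $\tau>0$. This justifies the manipulations with polynomials in the fields
below. In the occupation basis, the off-diagonal elements of $H$ are
nonpositive and connect all states. Therefore $e^{-\beta H}$ has positive
elements, and the ground state $\psi$ is unique and has positive components.

Angular brackets denote the Gibbs average at temperature $T=1/\beta$. The case
$T=0$ is obtained by letting $\beta\to\infty$ at fixed $V$. We write
\be
\eta_j=\av{b_j}>0\;,\qquad\rho_j=\av{n_j}\;,\qquad
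\Delta=\min_j\frac{h_j}{\eta_j}\;.\label{Delta}
\ee
The self-consistent quasiparticles are described by $a_j=b_j-\eta_j$. Their
normal and anomalous averages form the real symmetric matrices
$$
\gamma_{jk}=\av{a_j^\dg a_k}\;,\qquad\xi_{jk}=\av{a_ja_k}\;.
$$
The largest eigenvalue of $\gamma$ is denoted by $n_{\max}$. The quasiparticles
condense if $n_{\max}/V$ does not tend to zero.

The amplitude and phase quadratures are
$$
x_j=\frac{b_j^\dg+b_j}{\sqrt2}\;,\qquad
y_j=\frac{i(b_j^\dg-b_j)}{\sqrt2}\;,\qquad\av{y_j}=0\;.
$$
With $A(\tau)=e^{\tau H}Ae^{-\tau H}$, the static susceptibility is
$$
\chi(A,B)=\int_0^\beta\big[\av{A(\tau)B}-\av A\av B\big]\,d\tau\;.
$$
We put $\chi^x_{jk}=\chi(x_j,x_k)$ and $\chi^y_{jk}=\chi(y_j,y_k)$. Both matrices
are real, symmetric, and positive semidefinite.

\subsection{Bounds on mean field and density}

Suppose that
$$
U_j\ge U>0\;,\quad\varepsilon_j\ge-\mu\;,\quad
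\sum_k(t_{jk}+\kappa_{jk})\le\bar t\;,\quad h\le h_j\le\bar h\;,
$$
with $\mu\ge0$, and set $W=\mu+\bar t+\bar h$. We use the commutator
\be
[b_j,H]=\varepsilon_jb_j+U_jn_jb_j
-\sum_k(t_{jk}b_k+\kappa_{jk}b_k^\dg)-h_j\;.\label{com}
\ee

Let $p_m$ be the element of the one-site density matrix between the occupations
$m$ and $m+1$. Then $p_m\ge0$, $\sum_mp_m\le1$, and
$\eta_j=\sum_m\sqrt{m+1}\,p_m$. H\"older's inequality gives
$$
\eta_j^3\le\sum_m(m+1)^{3/2}p_m=\av{n_jb_j}+\eta_j\;.
$$
The average of Eq.~(\ref{com}) is zero. At a site where $\eta_j$ is maximal,
this implies $U(\eta_j^3-\eta_j)\le(\mu+\bar t)\eta_j+\bar h$. Hence, at every
temperature and on every site,
\be
\eta_j^2\le1+\frac WU\;,\qquad\text{so that}\qquad
\Delta\ge\frac{h}{\sqrt{1+W/U}}\;.\label{etab}
\ee

Next, the inequality $z\ge1-e^{-z}$, applied in the eigenbasis of $H$, gives
$$
\av{b_j^\dg[H,b_j]}\ge T\av{b_j^\dg b_j-b_jb_j^\dg}=-T\;.
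$$
Insert Eq.~(\ref{com}), choose a site where $\rho_j$ is maximal, and apply the
Cauchy-Schwarz inequality. One gets
$U\rho_j(\rho_j-1)\le(T+W)(\rho_j+1)$, and therefore, on every site,
\be
\rho_j\le1+\frac{2(T+W)}{U}\;.\label{rhob}
\ee
Thus the mean field, the density, and $1/\Delta$ are bounded independently of
the volume.

\section{Two copies of the system}

\subsection{Positivity of doubled Hamiltonian}

This subsection reproduces the structure behind Miyao's second Griffiths
inequality [19, Sec.~6]. Consider ${\cal H}=H\otimes1+1\otimes H$ and the Bose
operators
\be
c_j=\frac{b_j\otimes1+1\otimes b_j}{\sqrt2}\;,\qquad
d_j=\frac{b_j\otimes1-1\otimes b_j}{i\sqrt2}\;.\label{cd}
\ee
The fields of the two copies are $(c_j\pm id_j)/\sqrt2$. Substitution yields
\begin{align}
{\cal H}={}&\sum_{jk}(\varepsilon_j\delta_{jk}-t_{jk})
(c_j^\dg c_k+d_j^\dg d_k)-\sqrt2\sum_jh_j(c_j^\dg+c_j)\nonumber\\
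&+\sum_j\frac{U_j}{4}\Big(c_j^{\dg2}c_j^2+d_j^{\dg2}d_j^2
+4c_j^\dg c_jd_j^\dg d_j-c_j^{\dg2}d_j^2-d_j^{\dg2}c_j^2\Big)\;.\label{HH}
\end{align}
In the occupation basis of $c$ and $d$, all off-diagonal elements of
${\cal H}$ are nonpositive. If the total particle number is truncated, the
exponential $e^{-\tau{\cal H}}$ is a matrix with nonnegative elements. The
truncation can be removed, because finite-particle vectors form a core.

Call a polynomial in $c,c^\dg,d,d^\dg$ \emph{positive} if its coefficients are
nonnegative. Its matrix elements are then nonnegative too. With double brackets
for the Gibbs average of ${\cal H}$, any positive $P$ and $Q$ satisfy
\be
\dav{P(\tau)Q}\ge0\qquad(0\le\tau\le\beta)\;.\label{pos}
\ee
In particular, since $d_j+d_j^\dg=y_j\otimes1-1\otimes y_j$,
\be
\gamma_{jk}=\dav{d_j^\dg d_k}\ge0\;,\qquad
\xi_{jk}=-\dav{d_jd_k}\le0\;,\qquad\av{y_j(\tau)y_k}\ge0\;.\label{sg}
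\ee

\subsection{Density and current versus phase}

Let $\ell$ be a linear functional on the field polynomials of one copy, with
$\ell(1)=0$. Define a functional of the doubled system by
\be
F(A\otimes B)=-i\big[\ell(A)\av B-\av A\ell(B)\big]\;.\label{F}
\ee
We call $\ell$ \emph{admissible} if $F(P)\ge0$ for every positive polynomial
$P$. Put
$$
u_j=\ell(b_j^\dg)\;,\qquad v_j=-\ell(b_j)\;,\qquad
w_j=u_j+v_j=\ell(b_j^\dg-b_j)\;.
$$
From Eqs.~(\ref{cd}) and (\ref{F}),
$$
F(d_j^\dg)=\sqrt2\,u_j\;,\qquad F(d_j)=\sqrt2\,v_j\;.
$$
Furthermore, with $R_{jk}=b_j^\dg\otimes b_k-b_k\otimes b_j^\dg$ and
$D_{jk}=b_j^\dg b_k\otimes1-1\otimes b_j^\dg b_k$,
\be
c_j^\dg d_k=\frac i2\,(R_{jk}-D_{jk})\;,\qquad
d_j^\dg c_k=\frac i2\,(R_{jk}+D_{jk})\;.\label{RD}
\ee
The operator $R_{jk}$ is linear in each copy, so its value factorizes:
$$
F(R_{jk})=-2i(\eta_ku_j+\eta_jv_k)\;,\qquad
F(D_{jk})=-2i\,\ell(b_j^\dg b_k)\;.
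$$
Both operators in Eq.~(\ref{RD}) are positive polynomials. Thus, \emph{for every
admissible functional, the numbers $u_j$ and $v_j$ are nonnegative,
$\ell(b_j^\dg b_k)$ is real, and}
\be
|\ell(b_j^\dg b_k)|\le\eta_ku_j+\eta_jv_k\;,\qquad
|\ell(n_j)|\le\eta_jw_j\;.\label{key}
\ee
The right-hand sides contain neither the interaction nor any higher moment of
the density.

This will be combined with the continuity equation. For real numbers
$\theta_j$ and $\hat N_\theta=\sum_j\theta_jn_j$, it reads
\be
[H,\hat N_\theta]=\sum_jh_j\theta_j(b_j^\dg-b_j)
+\sum_{jk}t_{jk}(\theta_j-\theta_k)b_j^\dg b_k\;.\label{cont}
\ee

\section{Gap in spectrum of unconserved particles}

\subsection{Lower bound}

In this section, averages refer to the ground state $\psi$. Let $E_0<E_1$ be
the two lowest eigenvalues of $H$, and let $\lambda=E_1-E_0$.

Exchanging the copies maps $c_j\to c_j$ and $d_j\to-d_j$. Hence the symmetric
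and antisymmetric subspaces are spanned by the basis states with, respectively,
an even and an odd total number of $d$-quanta. On each subspace, $e^{-{\cal H}}$
is a compact self-adjoint matrix with nonnegative elements. Its largest
eigenvalue has an eigenvector with nonnegative components, since replacing the
components by their moduli cannot lower the Rayleigh quotient.

In the even subspace this eigenvalue is simple, and the eigenvector is
$\Psi=\psi\otimes\psi$, whose vacuum component is positive. In fact, all even
components of $\Psi$ are strictly positive. By the eigenvalue equation, if one
component vanished, so would all those linked to it by an off-diagonal element
of Eq.~(\ref{HH}). But every even state is linked to the vacuum by a chain of
such elements. One brings the $d$-quanta together in pairs by hopping, converts
each pair into $c$-quanta by the term $c_j^{\dg2}d_j^2$, and removes the
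$c$-quanta by the sources.

In the odd subspace, the lowest energy is $E_0+E_1$. Every eigenvector with
this energy has the form
$$
\Phi=\varphi\otimes\psi-\psi\otimes\varphi\;,\qquad H\varphi=E_1\varphi\;.
$$
Choose $\varphi$ so that $\Phi\ne0$ has nonnegative components. The level $E_1$
is allowed to be degenerate. Set
$$
\ell(A)=i\,(\varphi,A\psi)\;.
$$
Then $\ell(1)=0$, and Eq.~(\ref{F}) becomes $F(P)=(\Phi,P\Psi)$. This is
nonnegative for positive $P$, so $\ell$ is admissible. Moreover, every odd basis
state contains a $d$-quantum. The vector $\sum_jd_j^\dg\Psi$ therefore has
strictly positive components on all odd states. It follows that $\sum_ju_j>0$,
and hence $\sum_jh_jw_j>0$.

Now apply $\ell$ to Eq.~(\ref{cont}) with all $\theta_j=1$. The left-hand side
is $\lambda\,\ell(\hat N)$. Using Eqs.~(\ref{key}) and (\ref{Delta}), we find
$$
\sum_jh_jw_j=\lambda\sum_j\ell(n_j)\le\lambda\sum_j\eta_jw_j
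\le\frac\lambda\Delta\sum_jh_jw_j\;.
$$

In this way, \emph{for Hamiltonian (\ref{H}) under conditions (\ref{signs}),
with $\kappa_{jk}=0$, the gap above the ground state satisfies}
\be
\lambda\;\ge\;\min_j\frac{h_j}{\eta_j}\;\ge\;\frac{h}{\sqrt{1+W/U}}\;.
\label{gap}
\ee
The bound applies to all excited many-body states, and not only to those seen
in the single-particle Green function.

\subsection{Upper bound and optimality}

In a uniform system, the usual single-mode estimate gives a converse. Let
$y=V^{-1/2}\sum_jy_j$. The sum rule (\ref{sum}) below gives
$\chi(y,y)=1/\Delta$. Direct commutation gives
$$
\av{[y,[H,y]]}=\varepsilon-t_0+U\big(2\rho+\av{b^2}\big)
\le\varepsilon-t_0+3U\rho\;,
$$
where we used $\av{b^2}\le\eta^2\le\rho$, which follows from Eq.~(\ref{sg}).
At $T=0$, the susceptibility and the double commutator are equal to
$2\sum_{m>0}|y_{m0}|^2(E_m-E_0)^{\mp1}$, respectively. The second is therefore at
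least $\lambda^2$ times the first. Thus,
\be
\frac h\eta\;\le\;\lambda\;\le\;
\sqrt{\frac h\eta\,(\varepsilon-t_0+3U\rho)}\;.\label{two}
\ee
For bounded couplings, with $U$ fixed, the spectrum becomes gapless \emph{if and
only if} $h/\eta\to0$. The ratio $h/\eta$ is what replaces zero in the
Hugenholtz-Pines relation [22] when a source is present. If $\varepsilon>t_0$
and $U\to0$, then $\eta\to h/(\varepsilon-t_0)$, and both bounds tend to
$\varepsilon-t_0$. Hence the inequality $\lambda\ge\Delta$ cannot be improved by
a constant factor.

\section{No long-range order}

\subsection{Decay of susceptibility}

Return to finite temperature, fix a site $k$, and take
$\ell(A)=i\chi(A,y_k)$. Then
$$
F(P)=\int_0^\beta\dav{P(\tau)(d_k+d_k^\dg)}\,d\tau\;,
$$
so $\ell$ is admissible by Eq.~(\ref{pos}), and $w_j=\sqrt2\,\chi^y_{jk}$.
Cyclicity of the trace gives
$$
\chi([H,\hat N_\theta],y_k)=\av{[y_k,\hat N_\theta]}
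=-i\sqrt2\,\theta_k\eta_k\;.
$$
Equation (\ref{cont}) thus becomes
\be
\sum_jh_j\theta_jw_j+\sum_{jl}t_{jl}(\theta_j-\theta_l)\,\ell(b_j^\dg b_l)
=\sqrt2\,\theta_k\eta_k\;.\label{ward}
\ee
For $\theta_j=1$, this is the familiar Ward identity
\be
\sum_jh_j\chi^y_{jk}=\eta_k\;.\label{sum}
\ee

Let $r_{jk}$ be the distance on the hopping graph, and define
$$
\alpha=\min_j\frac{h_j}{\sum_lt_{jl}\eta_l}\ge\frac{h}{\bar t\sqrt{1+W/U}}\;,
\qquad\theta_j=\Big(1+\frac\alpha2\Big)^{r_{jk}}\;.
$$
For neighbouring sites, $|\theta_j-\theta_l|\le\alpha\theta_j/2$. By
Eq.~(\ref{key}) and the symmetry of $t_{jl}$, the modulus of the second sum in
Eq.~(\ref{ward}) is at most
$$
\sum_{jl}t_{jl}|\theta_j-\theta_l|(\eta_lu_j+\eta_jv_l)
=\sum_{jl}t_{jl}|\theta_j-\theta_l|\,\eta_lw_j
\le\frac12\sum_jh_j\theta_jw_j\;.
$$
Consequently $\sum_jh_j\theta_j\chi^y_{jk}\le2\eta_k$. All terms of this sum are
nonnegative, so that
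\be
0\le\chi^y_{jk}\le\frac{2\eta_k}{h_j}\Big(1+\frac\alpha2\Big)^{-r_{jk}}\;.
\label{dec}
\ee

\subsection{Equal-time correlations}

Consider $G(\tau)=\av{y_j(\tau)y_k}\ge0$. In a real eigenbasis of $H$, with
Gibbs weights $P_m$,
$$
G(\tau)=\sum_{mn}P_m^{1-\tau/\beta}P_n^{\tau/\beta}(y_j)_{mn}(y_k)_{nm}\;.
$$
The product of the matrix elements is symmetric in $m$ and $n$, whence
$G(\tau)=G(\beta-\tau)$. Differentiating and symmetrizing, we get
$$
|G'(\tau)|\le\frac12\sum_{mn}|E_m-E_n|\,|P_m-P_n|\,
|(y_j)_{mn}|\,|(y_k)_{mn}|\le\frac C2\;,
$$
where $C=\max_l(\varepsilon_l+3U_l\rho_l)$. The last step uses the
Cauchy-Schwarz inequality and $\av{[y_l,[H,y_l]]}\le C$. It follows that
$\chi^y_{jk}\ge2sG(0)-Cs^2/2$ for $0<s\le\beta/2$. Take $s$ to be the smaller
of $\beta/2$ and $(2\chi^y_{jk}/C)^{1/2}$. With the signs (\ref{sg}), this gives
\be
\gamma_{jk}+|\xi_{jk}|=\av{y_jy_k}\le T\chi^y_{jk}+\sqrt{C\chi^y_{jk}/2}
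\qquad(j\ne k)\;.\label{eqt}
\ee

Density correlations are controlled by the same function. According to
Eq.~(\ref{RD}),
$$
D_{jj}=i(c_j^\dg d_j-d_j^\dg c_j)\;,\qquad
iR_{jj}=c_j^\dg d_j+d_j^\dg c_j\;.
$$
Hence Eq.~(\ref{pos}) implies $|\dav{D_{jj}D_{kk}}|\le-\dav{R_{jj}R_{kk}}$. With
$g=\av{b_j^\dg b_k}$ and $g'=\av{b_jb_k}$, this inequality reads
$$
|\av{n_jn_k}-\rho_j\rho_k|\le g(g+\delta_{jk})-g'^2\;.
$$
Here $0\le g'\le g\le\sqrt{\rho_j\rho_k}$, and
$\av{y_jy_k}=g-g'+\delta_{jk}/2$. Therefore
\be
|\av{n_jn_k}-\rho_j\rho_k|\le2\sqrt{\rho_j\rho_k}\,\av{y_jy_k}\;.\label{nn}
\ee

Equations (\ref{dec})--(\ref{nn}) show that, \emph{for $\kappa_{jk}=0$ and any
$T\ge0$, the normal, anomalous, and density correlations decay exponentially in
the graph distance.} For couplings with fixed bounds, the constants do not
depend on the volume, and the correlation length is $O(1/h)$ as $h\to0$. The
system has neither a spontaneous condensate nor a spontaneous density wave.

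\section{Creation of particle pairs}

Now let $\kappa_{jk}\ge0$ be arbitrary. The argument of Sec.~3 no longer
applies, but both susceptibilities can still be bounded. We use the Dyson
expansion of $Z={\rm Tr}\,e^{-\beta H}$ in the off-diagonal part of $H$. All its
terms are nonnegative. Its sum equals $Z$, as is seen by truncating the particle
number and using monotone convergence. In particular, $Z$ is an entire function
of the variables $h_j$, with nonnegative Taylor coefficients.

\subsection{Phase susceptibility}

Replace the source term by
$-\sum_jh_j(e^{i\vartheta_j}b_j^\dg+e^{-i\vartheta_j}b_j)$. Each term of the
expansion only acquires a phase factor, so $Z(\vartheta)\le Z(0)$. This is the
diamagnetic argument for bosons [23]. To second order,
$$
T\ln\frac{Z(\vartheta)}{Z(0)}=
\sum_{jk}h_j\vartheta_j\,\chi^y_{jk}\,h_k\vartheta_k
-\sum_jh_j\eta_j\vartheta_j^2+o(|\vartheta|^2)\;.
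$$
Hence $\chi^y\le{\rm diag}(\eta_j/h_j)$ as a quadratic form, and
\be
\|\chi^y\|\le1/\Delta\;.\label{chiy}
\ee

\subsection{Zeros of partition function}

We use the following form of the theorem of Asano [9] and Suzuki and Fisher
[10]; see also Ref.~[24]. Let finitely many spins one-half have the Hamiltonian
$$
-\sum_{p<q}\big(J^x_{pq}\sigma^x_p\sigma^x_q+J^y_{pq}\sigma^y_p\sigma^y_q
+J^z_{pq}\sigma^z_p\sigma^z_q\big)
-\sum_p\big(B_p\sigma^z_p+z_p\sigma^x_p\big)\;,
$$
with real $B_p$ and real couplings satisfying
$J^x_{pq}\ge\max(|J^y_{pq}|,|J^z_{pq}|)$. Then the partition function does not
vanish when ${\rm Re}\,z_p>0$ for all $p$.

In the spirit of Simon and Griffiths [25], attach $M$ such spins to each site
$j$, with total spin ${\bf S}_j$. In Eq.~(\ref{H}), substitute
\be
b_j\to S_j^-/\sqrt M\;,\qquad n_j\to S_j^z+M/2\;.\label{spin}
\ee
Also add the coupling $-J\,\vec\sigma_p\cdot\vec\sigma_q$ for each pair of spins
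belonging to the same site. The couplings $(J^x,J^y,J^z)$ between sites
$j\ne k$ and within site $j$ are, respectively,
$$
\Big(\frac{t_{jk}+\kappa_{jk}}{2M}\,,\ \frac{t_{jk}-\kappa_{jk}}{2M}\,,\ 0\Big)\;,
\qquad
\Big(J+\frac{\kappa_{jj}}{2M}\,,\ J-\frac{\kappa_{jj}}{2M}\,,\ J-\frac{U_j}4\Big)\;,
$$
and $z_p=h_j/\sqrt M$. The theorem applies for $J\ge\max_jU_j/4$.

The added coupling commutes with the rest of the Hamiltonian. After its lowest
eigenvalue is subtracted, the limit $J\to\infty$ selects the spin $M/2$ on every
site. Denote the resulting partition function by $Z_M$. In this multiplet, the
operator replacing $b_j$ has the matrix elements
$\sqrt{n\,[1-(n-1)/M]}$, which increase to $\sqrt n$ as $M\to\infty$. The
diagonal energies do not depend on $M$. So every Taylor coefficient of $Z_M$
increases to that of $Z$, and $Z_M\to Z$ uniformly on compact sets of complex
sources. Both limits are positive for positive sources. Applying Hurwitz's
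theorem to each of them, we obtain
\be
Z({\bf h})\ne0\qquad({\rm Re}\,h_j>0\ \text{for all}\ j)\;.\label{LY}
\ee

\subsection{Amplitude susceptibility}

The same reasoning allows one extra spin, with the energy
$-[z+s(b_k^\dg+b_k)]\sigma^x$, where $s>0$. If ${\bf e}_k$ is the unit vector of
site $k$, it gives
$$
e^{\beta z}Z({\bf h}+s{\bf e}_k)+e^{-\beta z}Z({\bf h}-s{\bf e}_k)\ne0
\qquad({\rm Re}\,z>0\,,\ {\rm Re}\,h_j>0)\;.
$$
The values of $e^{2\beta z}$ fill the exterior of the unit disc. Therefore
$|Z({\bf h}-s{\bf e}_k)|\le|Z({\bf h}+s{\bf e}_k)|$. Letting $s\to0$ shows that
the analytic function
$$
\eta_k({\bf h})=\frac T2\,\frac{\partial\ln Z}{\partial h_k}
$$
has a nonnegative real part in the domain (\ref{LY}). At real sources,
$\partial\eta_k/\partial h_j=\chi^x_{jk}$.

Substitute $h_j(1+s_j\zeta)/(1-s_j\zeta)$ for $h_j$, where $s_j=\pm1$ is the sign
of $\chi^x_{jk}$. This gives an analytic function $\phi(\zeta)$ in the unit disc,
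with nonnegative real part. Carath\'eodory's inequality
$|\phi'(0)|\le2\,{\rm Re}\,\phi(0)$ yields
$$
\sum_jh_j|\chi^x_{jk}|\le\eta_k\;.
$$
Thus the matrix $h_k^{-1}\chi^x_{kj}h_j$, which is similar to $\chi^x$, has
absolute row sums at most $1/\Delta$. Since $\chi^x$ is symmetric,
\be
\|\chi^x\|\le1/\Delta\;.\label{chix}
\ee

\section{Occupation of quasiparticle modes}

Let $f$ be a real normalized eigenvector of $\gamma$ with the eigenvalue
$n_{\max}$, and let $A=\sum_jf_ja_j$. Equations (\ref{chiy}) and (\ref{chix})
give
$$
\chi(A^\dg,A)=\frac12\sum_{jk}f_j(\chi^x_{jk}+\chi^y_{jk})f_k\le\frac1\Delta\;.
$$
By Eq.~(\ref{com}), both kinds of sources drop out of the double commutator:
\be
\av{[A^\dg,[H,A]]}=\sum_{jk}f_j
\big[(\varepsilon_j+2U_j\rho_j)\delta_{jk}-t_{jk}\big]f_k\le K\;.\label{K}
\ee
Here $K$ is the largest eigenvalue of the Hartree-Fock matrix in the square
brackets. It does not exceed $\max_j(\varepsilon_j+2U_j\rho_j)+\bar t$, which is
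controlled by Eq.~(\ref{rhob}).

The inequality of Falk and Bruch [26], in the form of Ref.~[27, Sec.~3], states
that if $\av A=0$, $\chi(A^\dg,A)\le\chi_0$, and $\av{[A^\dg,[H,A]]}\le K$, then
$$
\av{A^\dg A+AA^\dg}\le\sqrt{K\chi_0}\,
\coth\Big(\frac\beta2\sqrt{K/\chi_0}\Big)\;.
$$
In our case, the left-hand side equals $2n_{\max}+1$.

Thus, \emph{for Hamiltonian (\ref{H}) under conditions (\ref{signs}), pair
creation included, and at every temperature,}
\be
n_{\max}\le\frac12\sqrt{\frac K\Delta}\,\coth\frac{\sqrt{K\Delta}}{2T}-\frac12
\le\frac T\Delta+\frac12\sqrt{\frac K\Delta}-\frac12\;.\label{occ}
\ee
For couplings with fixed bounds, the right-hand side is independent of the
volume. Condensation is excluded even when the source decreases with the volume,
provided that $hV\to\infty$. The full density matrix
$\av{b_j^\dg b_k}=\eta_j\eta_k+\gamma_{jk}$ has one eigenvalue within $n_{\max}$
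of $\sum_j\eta_j^2$, which describes the displacement forced by the source. All
its other eigenvalues are at most $n_{\max}$. At a fixed source, the $o(V)$
estimate of Refs.~[6,7] is thereby replaced, for this model, by an $O(1)$
estimate for all modes.

Bound (\ref{occ}) is sharp. In a uniform system with $\kappa_{jk}=0$, the matrix
$\gamma$ has nonnegative elements and equal row sums. So $f$ can be taken
constant, and $K$ can be replaced by $\varepsilon-t_0+2U\rho$. For
$\varepsilon>t_0$ and $U\to0$, this tends to $\Delta$, and the first bound
becomes $(e^{\Delta/T}-1)^{-1}$, the exact occupation in the ideal gas. For any
$U$, one has $2n_{\max}+1\ge\av{y^2}\ge T\chi(y,y)$, with $y$ as in Sec.~4.2.
Hence
$$
n_{\max}\ge\frac{T\eta}{2h}-\frac12\;,
$$
and the leading term of the upper bound at small $h/\eta$ is correct to within a
factor of two.

Finally, for $\kappa_{jk}=0$, sum Eq.~(\ref{nn}) over both indices. The matrix
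$\av{y_jy_k}$ has norm at most $2n_{\max}+1$, so
$$
\frac{{\rm var}(\hat N)}{\av{\hat N}}\le4n_{\max}+2\;.
$$
Thus the stability condition of Ref.~[1], that this ratio be finite, holds in
any dimension.

\section{Magnons and limits of validity}

\subsection{No equilibrium magnon condensation in a transverse field}

Let $\kappa_{jk}=0$ and $U_j\to\infty$ at fixed volume. The quadratic forms of
$H$ increase and have compact resolvents. So the low eigenvalues, the ground
state, and $\eta_j$ converge to those of hard-core bosons, that is, of the magnet
$$
H_{XY}=-\sum_{j<k}\frac{t_{jk}}2\,(\sigma^x_j\sigma^x_k+\sigma^y_j\sigma^y_k)
+\sum_j\frac{\varepsilon_j}2\,\sigma^z_j-\sum_jh_j\sigma^x_j\;,
$$
up to a constant. Since $\eta_j=\av{\sigma^x_j}/2$, Eq.~(\ref{gap}) gives
\be
\lambda\ge2\min_j\frac{h_j}{\av{\sigma^x_j}}\;.\label{xy}
\ee
The estimate $\lambda\ge2\min_jh_j$ of Ref.~[15] holds for a wider class of spin
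couplings. For the XY magnet, Eq.~(\ref{xy}) improves it by at least the factor
$1/\max_j\av{\sigma^x_j}$, which is large when the magnons are dilute. For
uncoupled spins, Eq.~(\ref{xy}) is an equality for all $\varepsilon_j$ and $h_j$.

The arguments of Sec.~6 also apply at fixed $M$. They then describe magnons of
spin $M/2$, with the operators (\ref{spin}), the in-plane anisotropy
$\kappa_{jk}$, and the single-ion anisotropy $U_j$. For bounded couplings, the
matrix $\av{[S_j^+,[H,S_k^-]]}$ has bounded absolute row sums. The Falk-Bruch
inequality therefore bounds all magnon occupations, independently of the volume.
For spins, susceptibility bounds of this kind are a known consequence of the
Lee-Yang theorem; see, for example, Ref.~[28].

\subsection{Necessity of sign conditions}

Take hard-core bosons on an even periodic cubic lattice in two or more
dimensions. Let $\varepsilon_j=0$ and $h_j=h$, and let $t_{jk}=\kappa_{jk}=t$ for
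nearest neighbours, the other couplings being zero. Then
$$
H=-t\sum_{\langle jk\rangle}\sigma^x_j\sigma^x_k-h\sum_j\sigma^x_j\;,\qquad
\gamma_{jk}=\frac14\big(\av{\sigma^x_j\sigma^x_k}
-\av{\sigma^x_j}\av{\sigma^x_k}\big)\quad(j\ne k)\;.
$$
This is the classical Ising model, and the number of bosons is not conserved.

For $t>0$ and $h=0$, the Peierls argument [29] gives long-range order at low
temperature. Then $\av{b_j}=0$, but $n_{\max}$ is proportional to $V$. For $t<0$
and small $h>0$, the low-temperature state has staggered long-range order [30],
while the Gibbs average $\eta_j$ is the same on all sites. Again $n_{\max}$ is
proportional to $V$, now at the corner of the Brillouin zone.

So, in the sense of Penrose and Onsager, unconserved particles can condense in a
Gibbs state, even after the mean field has been subtracted. In both examples,
this reflects the coexistence of two phases. Neither the positivity of the
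source nor the sign conditions on the couplings can simply be dropped.

\section{Conclusion}

For repulsive lattice bosons, the degree to which conservation is violated is
measured by one energy, $\Delta=\min_jh_j/\eta_j$. This energy is a lower bound
for the exact many-body gap, and its inverse bounds both static
susceptibilities. Through them, it limits the occupation of every quasiparticle
mode. Any positive source suffices, whatever the dimension, the density, the
external potential, and the strength of the repulsion. The impossibility of
equilibrium condensation, put forward in Ref.~[1], thus holds for these
interacting systems in the strong sense of Penrose and Onsager, with bounds that
become exact in the uniform ideal gas.

The proofs use on-site repulsion and the sign conditions (\ref{signs}). The gap
and the exponential decay have been established for linear sources. With pair
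creation, we have obtained the absence of zeros of the partition function and
the bounds on susceptibilities and occupations. Whether the gap bound
(\ref{gap}) survives pair creation is left open. Pumped systems have not been
considered.

\end{document}
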